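\documentclass{appolb}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Near-maximal T-odd asymmetries in chargino pair production
with small electric dipole moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
T-odd asymmetries in $e^+e^-\to\tilde\chi^+_1\tilde\chi^-_1$ followed by
$\tilde\chi^+_1\to\tilde\chi^0_1c\bar s$ are calculated analytically at tree
level. The largest values reported so far for this process are 5 -- 7\,\%.
We show that no choice of MSSM parameters and no T-odd observable of one decay
can give more than $1/\sqrt8=35.4\,\%$. If the decay proceeds by $W$ exchange,
the bound is $\sqrt3\pi/16=34.0\,\%$, and it is sharp for a narrow $W$ boson.
It is approached for a wino and a bino with very heavy higgsinos and sfermions.
There the asymmetry depends on the single phase $\varphi_{M_1}+2\varphi_\mu$
and not on $|\mu|$, whereas the electron electric dipole moment falls like
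$1/|\mu|$ and satisfies its present limit without cancellations. We give the
asymmetry in closed form for all collider energies, together with the optimal
asymmetry of the two jet momenta. Explicit scenarios have asymmetries of
21\,\% and 25\,\% with cross sections of 83~fb at $\sqrt s=1$~TeV, and of
31\,\% at 3~TeV. An observable which uses both decays can approach 45\,\%.
\end{abstract}

\section{Introduction}

In the Minimal Supersymmetric Standard Model (MSSM) charginos and neutralinos
depend on two CP-violating phases. For $M_2>0$ these are the phase
$\varphi_{M_1}$ of the bino mass and the phase $\varphi_\mu$ of the higgsino
mass. They can be measured, including their signs, with triple products of
momenta, which are generated at tree level by the spin of the decaying particle.

Hesselbach \cite{Hesselbach} has reported asymmetries of about 20\,\% for
$\tilde\chi^+_1\tilde\chi^-_2$ production with a three-body decay. In the
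detailed study \cite{threebody} 23\,\% has been obtained at a cross section of
0.16~fb. With a two-body decay into a light sneutrino the same production
channel gives up to 30\,\% \cite{sneutrino}, and still larger values are known
for stau cascades \cite{stau}. A full detector simulation for neutralinos, with
asymmetries of 8 -- 9\,\%, can be found in \cite{ILD}. The pair production process
\begin{equation}\label{process}
e^+e^-\to\tilde\chi^-_1\tilde\chi^+_1,\qquad
\tilde\chi^+_1(p)\to\tilde\chi^0_1(p')\,c(k_1)\,\bar s(k_2)
\end{equation}
has a large rate and is the first chargino channel to open. Here the best values
known to us are about 5\,\% for a three-body decay \cite{Hesselbach,threebody}
and 7\,\% for a real $W$ boson \cite{Wboson}.

These chargino studies have $|\mu|$ of a few hundred GeV. Since then the limit
on the electric dipole moment (EDM) of the electron has reached \cite{JILA}
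\begin{equation}\label{limit}
|d_e|<4.1\times10^{-30}\;e\,\mathrm{cm}.
\end{equation}
Heavy sfermions remove the one-loop contribution, and triple products have been
studied in this case in \cite{Kizukuri,Carena}. With light higgsinos and
$\varphi_\mu$ of order one, however, the two-loop contribution \cite{GR} is far
above (\ref{limit}). It is therefore natural to ask how large the asymmetry in
(\ref{process}) can be, and how much of it is compatible with (\ref{limit}).

In Sec.~\ref{secDecay} we derive upper bounds. In Sec.~\ref{secAT} we show that
96\,\% of the general bound can be approached in a region where the EDM is
small. The spin-dependent decay matrix, which we rederive in a convenient form,
is known from \cite{threebody,Wboson}. Spectra with light gauginos and very
heavy higgsinos have been studied in \cite{Nagata,Rolbiecki} for their long
lifetimes. To our knowledge the bounds, their saturation in this region and the
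closed expressions for the laboratory asymmetries are new. We work at tree
level with on-shell charginos, massless quarks and leptons, and unpolarised or
longitudinally polarised beams. The $Z$ width is neglected in the production.

\section{\label{secDecay}Decays of polarised charginos}

Let $M$ and $m$ be the masses of $\tilde\chi^+_1$ and $\tilde\chi^0_1$, and let
$\Delta=M-m$ and $\Sigma=M+m$. After a Fierz transformation of the two sfermion
diagrams, the complete decay amplitude has the form
\begin{equation}\label{amp}
T_D=\bigl[\bar u(p')\gamma^\mu(F_LP_L+F_RP_R)u(p)\bigr]
\bigl[\bar u(k_1)\gamma_\mu P_Lv(k_2)\bigr].
\end{equation}
The couplings and propagators are contained in $F_L$ and $F_R$, which we allow
to be arbitrary complex functions on the Dalitz plot.

In the chargino rest frame we write $k_i=E_i(1,\vec n_i)$ and
$x=(1-\vec n_1\cdot\vec n_2)/2$. In the chiral representation
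\[
u(p)=\sqrt M\,(\zeta,\zeta),\qquad
u(p')=\Bigl(\sqrt{E'-\vec p\,'\!\cdot\vec\sigma}\;\zeta',\;
\sqrt{E'+\vec p\,'\!\cdot\vec\sigma}\;\zeta'\Bigr).
\]
Up to a phase the quark current is
$2\sqrt{E_1E_2}\,\psi_1^\dagger\bar\sigma_\mu\psi_2$, where
$\Pi_i=\psi_i\psi_i^\dagger=(1-\vec n_i\cdot\vec\sigma)/2$. With
$X=\psi_2\psi_1^\dagger$ and its adjugate $\tilde X=\mathrm{tr}X-X$, the
completeness of the Pauli matrices gives
\[
T_D=4\sqrt{ME_1E_2}\;\zeta'^\dagger\Bigl[
F_L\sqrt{E'-\vec p\,'\!\cdot\vec\sigma}\;\tilde X+
F_R\sqrt{E'+\vec p\,'\!\cdot\vec\sigma}\;X\Bigr]\zeta .
\]
The product of the two matrix square roots is $m$. We put
$w_i=p'\cdot k_i/E_i$, so that $w_1=M-2xE_2$ and $w_2=M-2xE_1$. Then
\begin{gather*}
X^\dagger(E'+\vec p\,'\!\cdot\vec\sigma)X=w_2\Pi_1,\qquad
\tilde X^\dagger(E'-\vec p\,'\!\cdot\vec\sigma)\tilde X=w_1(1-\Pi_2),\\
\tilde X^\dagger X=-(1-\Pi_2)\Pi_1=-\tfrac14\bigl[2x+
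(\vec n_2-\vec n_1+i\,\vec n_1\times\vec n_2)\cdot\vec\sigma\bigr].
\end{gather*}
For chargino polarisation $\vec P$ and $z=F_L^*F_R$, the sum over the neutralino
spin is therefore
\begin{align}
|T_D|^2&=8ME_1E_2\,(a+\vec P\cdot\vec b),\label{TD}\\
a&=|F_L|^2w_1+|F_R|^2w_2-2mx\,\mathrm{Re}\,z,\nonumber\\
\vec b&=|F_L|^2w_1\vec n_2-|F_R|^2w_2\vec n_1
+m\,\mathrm{Re}\,z\,(\vec n_1-\vec n_2)
+m\,\mathrm{Im}\,z\;\vec n_1\times\vec n_2 .\nonumber
\end{align}
The component of $\vec b$ along the unit normal
$\vec n\propto\vec n_1\times\vec n_2$ of the decay plane is
$b_N=2m\sqrt{x(1-x)}\,\mathrm{Im}\,z$.

\subsection{Upper bound in the general MSSM}

The mass-shell condition $m^2=M^2-2M(E_1+E_2)+4xE_1E_2$ implies
$w_1w_2=M^2(1-x)+m^2x$, and hence
\[
w_1w_2-m^2x^2=(1-x)(M^2+m^2x).
\]
We use first $|F_L|^2w_1+|F_R|^2w_2\ge2|z|\sqrt{w_1w_2}$ and then the
Cauchy-Schwarz inequality
\[
|z|\sqrt{w_1w_2}\ge mx\,\mathrm{Re}\,z+\sqrt{w_1w_2-m^2x^2}\;|\mathrm{Im}\,z| .
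\]
Together they give $a\ge2|\mathrm{Im}\,z|\sqrt{(1-x)(M^2+m^2x)}$. At every
point of the Dalitz plot we thus have
\begin{equation}\label{pointwise}
|b_N|\le\frac{m\sqrt x}{\sqrt{M^2+m^2x}}\;a\le\frac{m}{\sqrt{M^2+m^2}}\;a .
\end{equation}

By a T-odd asymmetry of one decay we mean the average $\langle w\rangle$, over
all events, of a function $w$ of $p$, $k_1$ and $k_2$ with $|w|\le1$ which
changes sign under reflection in a plane containing the beams. Up to a rotation
this reflection is naive time reversal. The sign of any triple product is such
a function.

In pair production $\vec P$ lies in the production plane for all MSSM
parameters \cite{threebody,Wboson}. The only odd term in (\ref{TD}) is then
$b_N\vec P\cdot\vec n$, and only this term contributes to $\langle w\rangle$.
The phase space is uniform in the orientation of the decay. Averaged over the
orientation, $\vec P\cdot\vec b$ vanishes and $|\vec P\cdot\vec n|$ becomes
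$|\vec P|/2\le1/2$. With the decay phase space $d\mathrm{Lips}$ it follows that
\begin{equation}\label{general}
|\langle w\rangle|\le
\frac{\int E_1E_2|b_N|\,d\mathrm{Lips}}{2\int E_1E_2\,a\,d\mathrm{Lips}}
\le\frac{m}{2\sqrt{M^2+m^2}}<\frac1{\sqrt8}=35.4\,\% .
\end{equation}
This holds for all energies, phases and sfermion masses. For $m=M/2$, which is
typical of unified gaugino masses, the bound is only 22\,\%. The largest
asymmetries require a compressed spectrum.

\subsection{Upper bound for $W$ exchange}

For heavy sfermions $F_{L,R}$ are, up to a common factor containing the $W$
propagator, the couplings in
$gW^-_\mu\bar{\tilde\chi}^0_1\gamma^\mu(O_LP_L+O_RP_R)\tilde\chi^+_1$.
We drop this factor and write $O_{L,R}=c_V\mp c_A$, so that
$z=|c_V|^2-|c_A|^2+2i\,\mathrm{Im}(c_V^*c_A)$. Let $k=k_1+k_2$,
$q=\sqrt{k^2}$ and $\lambda=(\Sigma^2-q^2)(\Delta^2-q^2)$.

At fixed $q$ we average over the direction of $\vec k_1$ in the rest frame of
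$k$. Using $\overline{k_1^\mu k_2^\nu}=(q^2g^{\mu\nu}+2k^\mu k^\nu)/12$ in
\[
ME_1E_2\,a=|O_L|^2(p\cdot k_2)(p'\cdot k_1)+|O_R|^2(p\cdot k_1)(p'\cdot k_2)
-\tfrac12Mmq^2\,\mathrm{Re}\,z ,
\]
we obtain $\overline{ME_1E_2\,a}=R/12$, where
\begin{gather}
R=|c_V|^2R_V+|c_A|^2R_A,\label{R}\\
R_V=(\Delta^2-q^2)(\Sigma^2+2q^2),\qquad R_A=(\Sigma^2-q^2)(\Delta^2+2q^2).
\nonumber
\end{gather}
In any frame
\begin{equation}\label{cross}
|\vec k_1\times\vec k_2|=\tfrac12|\vec k|\,q\sin\theta^*,\qquad
\overline{\sin\theta^*}=\pi/4,
\end{equation}
where $\theta^*$ is the angle between the quark and the boost axis in the rest
frame of $k$. In the chargino frame $|\vec k|=\sqrt\lambda/(2M)$, which gives
$\overline{ME_1E_2\,b_N}=\pi mq\sqrt\lambda\,\mathrm{Im}\,z/16$. The ratio of
the two averages is the normal analysing power of the decay,
\begin{equation}\label{alpha}
\alpha(q)=\frac{3\pi}{2}\,\frac{mq\sqrt\lambda\;\mathrm{Im}(c_V^*c_A)}{R}.
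\end{equation}
Since $R\ge2|c_Vc_A|\sqrt{R_VR_A}$, we find
\begin{equation}\label{amax}
|\alpha(q)|\le\alpha_{\max}(q)=\frac{3\pi}{4}\,
\frac{mq}{\sqrt{(\Sigma^2+2q^2)(\Delta^2+2q^2)}},
\end{equation}
with equality if and only if
\begin{equation}\label{optimum}
c_A/c_V=\pm i\sqrt{R_V/R_A}.
\end{equation}
Now $q\le\Delta$ and $m<\Sigma/2$, so that $\alpha_{\max}<\sqrt3\pi/8$. As
$b_N$ has a fixed sign, the first inequality in (\ref{general}) gives
\begin{equation}\label{Wbound}
|\langle w\rangle|<\frac{\sqrt3\,\pi}{16}=34.0\,\%
\end{equation}
for real and virtual $W$ bosons alike. The condition (\ref{optimum}) involves
only the ratio of the couplings. It can be met when both are very small.

\subsection{\label{secHeavy}Couplings for heavy higgsinos}

We now take $|M_1|<M_2\ll|\mu|$ at fixed $\tan\beta$ and $\Delta$, with
decoupled sfermions and heavy Higgs bosons. The parameters $M_{1,2}$ are
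low-energy values. In the conventions of \cite{HK},
\[
O_L=N_{12}V_{11}^*-N_{14}V_{12}^*/\sqrt2,\qquad
O_R=N_{12}^*U_{11}+N_{13}^*U_{12}/\sqrt2 .
\]
All higgsino admixtures are $\mathcal O(1/|\mu|)$, and
$U_{11},V_{11}=1+\mathcal O(1/|\mu|)$. The vector $\nu_j=N_{1j}^*$ satisfies
$Y\nu=m\nu^*$, where $Y$ is the neutralino mass matrix. Eliminating $\nu_3$
and $\nu_4$ with the two higgsino rows generates the bino-wino entry
\[
\epsilon=\frac{Y_{13}Y_{24}+Y_{14}Y_{23}}{\mu}
=\frac{m_Z^2\sin\theta_W\cos\theta_W\sin2\beta}{\mu}.
\]
At leading order $M=M_2$, and the first row gives $m=|M_1|$ and
$\nu_1=e^{-i\varphi_{M_1}/2}$. The second row becomes
\begin{equation}\label{phi}
M\nu_2+|\epsilon|\,e^{-i\varphi/2}=m\nu_2^*,\qquad
\varphi=\varphi_{M_1}+2\varphi_\mu .
\end{equation}
Its real and imaginary parts, with $O_R=O_L^*=\nu_2$, give
\begin{equation}\label{couplings}
c_V=-\frac{|\epsilon|}{\Delta}\cos\frac\varphi2,\qquad
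c_A=i\,\frac{|\epsilon|}{\Sigma}\sin\frac\varphi2,
\end{equation}
up to terms $\mathcal O(1/|\mu|^2)$. The same vertex has been given in another
parametrisation in \cite{Nagata}.

The ratio $c_A/c_V$ is purely imaginary, as (\ref{optimum}) requires, and it
runs through all imaginary values as $\varphi$ is varied. Equation
(\ref{alpha}) becomes
\begin{equation}\label{tau}
\alpha(q)=-\alpha_{\max}(q)\,\frac{2\tau}{1+\tau^2},\qquad
\tau=\frac\Delta\Sigma\sqrt{\frac{R_A}{R_V}}\,\tan\frac\varphi2 .
\end{equation}
Both $|\mu|$ and $\tan\beta$ have dropped out. For any masses and any
$0<q<\Delta$ there is a phase with $\tau=1$, for which (\ref{amax}) is
saturated. At this point $\alpha$ is stationary in the complex ratio $c_A/c_V$,
so that small corrections to (\ref{couplings}) affect it only at second order.

\section{\label{secAT}T-odd asymmetries in wino pair production and decay}

Let $\hat z$ be the electron direction, and let $v$, $\gamma=\sqrt s/(2M)$ and
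$\Theta$ be the velocity, Lorentz factor and polar angle of the chargino. In
the limit of Sec.~\ref{secHeavy} the chargino has pure vector couplings to the
photon and the $Z$ boson. For right-handed electrons the two diagrams cancel up
to terms of relative order $m_Z^2/s$, which we neglect. Only $e^-_Le^+_R$ with
$J_z=-1$ contributes, and
\begin{equation}\label{sigma}
\sigma(e^+e^-\to\tilde\chi^+_1\tilde\chi^-_1)
=(1-P_{e^-})(1+P_{e^+})\,\frac{g^4\,v(3-v^2)}{192\pi s}.
\end{equation}
Beam polarisation thus changes the rate but not the asymmetries.

Between two-component spinors the production amplitude is proportional to
$\vec\sigma\cdot\vec e$, with
$\vec e=\vec\varepsilon_\perp+\vec\varepsilon_\parallel/\gamma$ and
$\vec\varepsilon=(\hat x-i\hat y)/\sqrt2$. The components refer to the chargino
direction. The spin density matrix is
$(\vec\sigma\cdot\vec e)(\vec\sigma\cdot\vec e^{\,*})
=|\vec e\,|^2+i\vec\sigma\cdot(\vec e\times\vec e^{\,*})
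=|\vec e\,|^2(1+\vec P\cdot\vec\sigma)$, with
\begin{equation}\label{pol}
|\vec e\,|^2=1-\tfrac12v^2\sin^2\Theta,\qquad
|\vec e\,|^2\vec P=-\frac{\hat z_\perp+\gamma\hat z_\parallel}{\gamma}.
\end{equation}
The direction of $\vec P$ is the spin axis known from top quark pairs
\cite{Parke}. The angular average of $|\vec e\,|^2$ is $1-v^2/3$.

\subsection{Asymmetry of the two jets in the laboratory}

The asymmetry of \cite{Hesselbach} is
\[
A_T=\langle\mathrm{sign}\,\mathcal T\rangle,\qquad
\mathcal T=\hat z\cdot(\vec k_1\times\vec k_2),
\]
with laboratory momenta. Such asymmetries are diluted by the boost of the
decaying particle \cite{dilution}. In the present case the dilution can be
calculated exactly.

The vector $\hat z_\perp+\gamma\hat z_\parallel$ is the spatial part, in the
chargino frame, of the four-vector $Z=(0,\hat z)$. By (\ref{TD}) and
(\ref{pol}) the odd part of $|\vec e\,|^2|T_D|^2/8$ is therefore
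\begin{equation}\label{odd}
-\frac{m\,\mathrm{Im}\,z}{\gamma}\,\det(p,Z,k_1,k_2),
\end{equation}
which is linear in the unobserved momentum $p$. For fixed $k_1$ and $k_2$, the
conditions $p^0=\gamma M$ and $p\cdot k=K\equiv(M^2-m^2+q^2)/2$ fix the
component $p_\parallel=(\gamma Mk^0-K)/|\vec k|$ of $\vec p$ along $\vec k$.
The phase space is uniform in the azimuth of $\vec p$ around $\vec k$, so the
transverse part averages to zero. Subtracting $(p_\parallel/|\vec k|)\,k$ from
the first argument of the determinant, we find its azimuthal average
\begin{equation}\label{kappa}
\Bigl(\gamma M-\frac{p_\parallel k^0}{|\vec k|}\Bigr)\mathcal T
=\frac{\kappa\,\mathcal T}{|\vec k|^2},\qquad \kappa=Kk^0-\gamma Mq^2 .
\end{equation}
Up to a constant sign, the odd part of the two-jet distribution thus has the
sign of $\kappa\mathcal T$. Among all T-odd asymmetries built from $k_1$ and
$k_2$, the largest in modulus is consequently
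\begin{equation}
A_T'=\langle\mathrm{sign}(\kappa\mathcal T)\rangle .
\end{equation}
This is the analogue for counting asymmetries of the optimal observables of
\cite{Atwood}. It needs the two masses but no momentum reconstruction.

To integrate (\ref{kappa}) at fixed $q$ we introduce rapidities by
\[
\gamma=\cosh\xi,\qquad K=Mq\cosh\eta,\qquad k^0=q\cosh y .
\]
Then $\sqrt\lambda=2Mq\sinh\eta$ and $\kappa=Mq^2G'(y)$, where
\[
G(y)=\cosh\eta\sinh y-y\cosh\xi .
\]
The phase space is isotropic in $\vec k$ in the chargino frame, so that $y$ has
the measure $\sinh y\,dy/(2\sinh\xi\sinh\eta)$ on $|\xi-\eta|\le y\le\xi+\eta$.
It is also invariant under rotations in the laboratory. With (\ref{cross}) the
mean of $|\mathcal T|$ at fixed $y$ is therefore $\pi q|\vec k|/16$. We insert
this into (\ref{odd}) and (\ref{kappa}), divide by $(1-v^2/3)R/12$ and use
(\ref{alpha}) and (\ref{tau}). The result is
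\begin{equation}\label{main}
\boxed{\;A_T^{(\prime)}(q)=\frac{3\pi}{8}\,
\frac{mq}{\sqrt{(\Sigma^2+2q^2)(\Delta^2+2q^2)}}\;
\frac{2\tau}{1+\tau^2}\;\frac{d^{(\prime)}}{\gamma\,(1-v^2/3)}\;}
\end{equation}
with the dilution factors
\[
d=\frac{\int G'(y)\,dy}{2\sinh\xi\sinh^2\eta},\qquad
d'=\frac{\int|G'(y)|\,dy}{2\sinh\xi\sinh^2\eta}.
\]
For $\xi\le\eta$ the integrand $G'$ is non-negative, and
\begin{equation}\label{d0}
d=d'=d_0\equiv1-\frac{\xi\coth\xi-1}{\sinh^2\eta}.
\end{equation}
For $\xi>\eta$ it changes sign at $\cosh y_0=\cosh\xi/\cosh\eta$, where
$\xi-\eta<y_0<\xi$, and
\begin{gather}
d=\coth\xi\;\frac{\sinh\eta\cosh\eta-\eta}{\sinh^2\eta},\qquad
d'=\frac{H}{\sinh\xi\sinh^2\eta},\label{d1}\\
H=\cosh^2\eta\sinh\xi-\cosh\eta\sinh y_0-(\xi-y_0)\cosh\xi .\nonumber
\end{gather}
In this range $d-d_0=-G(\xi-\eta)/(\sinh\xi\sinh^2\eta)>0$, so that
$d'\ge d\ge d_0$ at all energies.

For $\eta\to0$ at fixed energy $d$ vanishes, whereas always $d'\ge1/2$. To see
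this, regard $H$ as a function of $C=\cosh\eta$, with $y_0=0$ for $\eta\ge\xi$,
which reproduces (\ref{d0}). Then $H(1)=0$ and
$dH/dC=2C\sinh\xi-\sinh y_0\ge C\sinh\xi$, so that
$H\ge\frac12\sinh\xi\sinh^2\eta$.

For a narrow real $W$ boson we set $q=m_W$ and choose $\tau=1$. For $v\to0$ the
last factor in (\ref{main}) tends to one. If we then let $\Delta\to m_W$ from
above and $M\to\infty$, we obtain $A_T\to\sqrt3\pi/16$. Hence (\ref{Wbound}) is
sharp in the narrow-width approximation, and in this approximation the supremum
over the whole MSSM satisfies
\begin{equation}\label{sup}
34.0\,\%\le\sup|A_T|\le35.4\,\% .
\end{equation}

For a virtual $W$ boson, or a finite width, (\ref{main}) has to be averaged
with the weight $\sqrt\lambda\,R\,dq^2/[(q^2-m_W^2)^2+m_W^2\Gamma_W^2]$. This
is simple if terms of relative order $\Delta^2/m_W^2$ and $\Delta^2/\Sigma^2$
are neglected. With $u^2=1-q^2/\Delta^2$ the vector, axial and interference
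terms give
\[
\int_0^1\!u^4du=\frac15,\qquad\int_0^1\!u^2(3-2u^2)\,du=\frac35,\qquad
\int_0^1\!u^3\sqrt{1-u^2}\,du=\frac2{15},
\]
and the averaged analysing power is
\begin{equation}\label{contact}
\bar\alpha=\frac{\pi m}{\Sigma}\,
\frac{\mathrm{Im}(c_V^*c_A)}{|c_V|^2+3|c_A|^2}.
\end{equation}
As a check, for $m\to M$ its modulus is $\pi/4$ times that of the $D$
coefficient of neutron decay \cite{JTW}. The maximum is at
$\tan(\varphi/2)=\Sigma/(\sqrt3\Delta)$. The mean of
$1/\sinh^2\eta=(2M/\Sigma)^2(1-u^2)/u^2$ with the third weight is
$6M^2/\Sigma^2$. From $d\ge d_0$ we therefore find at this phase
\begin{equation}\label{three}
A_T\ge\frac{\pi m}{4\sqrt3\,\Sigma}\;
\frac{1-6(M/\Sigma)^2(\xi\coth\xi-1)}{\gamma\,(1-v^2/3)},
\end{equation}
with equality at threshold. There the value for $m\to M$ is
$\pi/(8\sqrt3)=22.7\,\%$. The first propagator correction is small. It
multiplies the three integrals by $1+2r\Delta^2/m_W^2$ with $r=2/7$, $10/21$
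and $3/7$, and hence the maximum of $|\bar\alpha|$ by $1+2\Delta^2/(21m_W^2)$.

\subsection{Asymmetry of both decays}

The bounds of Sec.~\ref{secDecay} refer to one decay and can be exceeded if
both are analysed. We assume here that the chargino rest frames are known. This
is automatic in the threshold limit and needs additional information otherwise.

Let $\vec n_+$ and $\vec n_-$ be the unit vectors along
$\vec k_c\times\vec k_{\bar s}$ and $\vec k_{\bar c}\times\vec k_s$ in the
respective rest frames. The pair is produced in a spin triplet, so that both
charginos have the polarisation (\ref{pol}). CP conjugation leaves spins and
normals unchanged and conjugates the couplings. The analysing power of the
$\tilde\chi^-_1$ is therefore $-\bar\alpha$, where $\bar\alpha$ is the average
of (\ref{alpha}) over $q$.

Integrating over the Dalitz variables and over rotations about the normals
reduces the two decay matrices to $1\pm\bar\alpha\,\vec\sigma\cdot\vec n_\pm$.
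At fixed $\Theta$ the variables $t_\pm=\vec n_\pm\cdot\vec P/|\vec P|$ then
have the density
\[
\tfrac14\bigl[1+\bar\alpha|\vec P|\,(t_+-t_-)+c\,t_+t_-\bigr]
\]
on $[-1,1]^2$, where $c$ is a spin correlation coefficient. The last term is
symmetric in $t_\pm$, and the mean of $|t_+-t_-|$ over the square is $2/3$.
This gives the CP-odd asymmetry
\begin{equation}\label{A2}
A_2=\langle\mathrm{sign}(t_+-t_-)\rangle=\tfrac23\,\bar\alpha\,
\langle|\vec P|\rangle .
\end{equation}
By (\ref{pol}), $|\vec e\,|^2|\vec P|=\sqrt{1-v^2\sin^2\Theta}$, and hence
\[
\langle|\vec P|\rangle=\frac{1+(1-v^2)\,\xi/v}{2(1-v^2/3)}
=1-\frac{v^4}{15}+\mathcal O(v^6).
\]
Since $\xi\ge v$, this is never below $3/4$. In the limit leading to
(\ref{sup}) we obtain $|A_2|\to\sqrt3\pi/12=45.3\,\%$.

\subsection{Electron EDM and numerical examples}

With decoupled scalars the electron EDM arises at two loops from $\gamma h$,
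$Zh$ and $WW$ exchange. For charginos well above the Higgs mass $m_h$,
Eqs.~(12a) and (21a) of \cite{GR} give, with tree-level gaugino couplings,
\[
|d_e^{\gamma h}|=\frac{e\,\alpha_{\rm em}g^2m_e\sin2\beta\,|\sin\varphi_\mu|}
{16\pi^3M_2|\mu|}\left|1+\frac12\ln\frac{M_2|\mu|}{m_h^2}
-\frac{(\rho+1)\ln\rho}{4(\rho-1)}\right|,
\]
where $\rho=M_2^2/|\mu|^2$. For $\rho\to0$ the last factor becomes
$1+\ln(M_2/m_h)$. In the same limit the $WW$ loop functions, Eqs.~(22c--f) of
\cite{GR}, vanish. The $Zh$ term has the relative coefficient
$(1-4\sin^2\theta_W)/4$ and amounts to about 2\,\%. With $g^2=0.42$ we obtain
for $M_2\ge480$~GeV
\begin{equation}\label{de}
|d_e|\lesssim3\times10^{-30}\,e\,\mathrm{cm}\times
\frac{100~\mathrm{TeV}}{|\mu|}\,\sin2\beta\,|\sin\varphi_\mu| .
\end{equation}
For $|\mu|\ge100$~TeV the limit (\ref{limit}) is thus satisfied for all phases.
If the phase is carried by $M_1$ alone, even the term (\ref{de}) is absent,
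while (\ref{main}) is unchanged.

\begin{table}[t]
\caption{\label{tab}Examples in the heavy-higgsino limit. Scenario A has a
three-body decay and is evaluated with (\ref{contact}) and (\ref{three}).
Scenarios B and C are evaluated with (\ref{main}) and (\ref{d0}) for
$q=m_W=80.4$~GeV and $\tau=1$. The cross section $\sigma$ is (\ref{sigma}) for
$P_{e^-}=-0.8$, $P_{e^+}=+0.6$, multiplied by a $c\bar s$ fraction of 0.31.}
\begin{center}
\begin{tabular}{lccc}
\hline
 & A & B & C\\
\hline
$\sqrt s$ [TeV] & 1 & 1 & 3\\
$M$ [GeV] & 480 & 480 & 1490\\
$m$ [GeV] & 450 & 380 & 1400\\
$\varphi/\pi$ & 0.96 & 0.82 & 0.93\\
$|\bar\alpha|/2$ [\%] & 21.9 & 27.4 & 31.6\\
$d/[\gamma(1-v^2/3)]$ & 0.94 & 0.92 & 0.98\\
$A_T$ [\%] & \textbf{21} & \textbf{25} & \textbf{31}\\
$|A_2|$ [\%] & 29 & 37 & 42\\
$\sigma$ [fb] & 83 & 83 & 3.9\\
$A_T^2\,\sigma$ [fb] & 3.6 & 5.3 & 0.37\\
\hline
\end{tabular}
\end{center}
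\end{table}

Three examples are shown in Table~\ref{tab}. The luminosity needed for a given
statistical significance is inversely proportional to $A_T^2\sigma$. This
quantity is 0.19~fb for the pair production example of \cite{Hesselbach}
(4\,\%, 117~fb) and about 0.3~fb for that of \cite{Wboson} (6 -- 7\,\%, about
70~fb), both at lower masses and energies. Scenarios A and B exceed these
values by more than a factor of ten.

In scenario B the phase need not be tuned. The asymmetry stays above 20\,\% for
$1/2\le\tau\le2$, that is for $0.67\pi\le\varphi\le0.90\pi$, and it is 14\,\%
at $\varphi=\pi/2$. The factor $\kappa$ becomes useful at higher energies. For
the parameters of scenario B at $\sqrt s=3$~TeV, Eq.~(\ref{d1}) gives
$A_T=5.2\,\%$ and $A_T'=7.4\,\%$.

It remains to check that the decay into $\tilde\chi^0_1$ dominates in spite of
its small couplings. Its width is
\[
\Gamma=\frac{g^2\sqrt\lambda\,R}{16\pi M^3m_W^2}\bigg|_{q=m_W}
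\qquad\mbox{or}\qquad
\Gamma\simeq\frac{6G_F^2\Delta^5}{5\pi^3}\bigl(|c_V|^2+3|c_A|^2\bigr)
\]
for a real or a far off-shell $W$ boson, respectively. For $|\mu|=100$~TeV and
$\tan\beta=2$ this is about $7\times10^{-13}$, $2\times10^{-8}$ and
$1.5\times10^{-9}$~GeV in scenarios A, B and C. The competing decay into the
neutral wino has a width of about $3\times10^{-15}$~GeV \cite{Ibe} and is
negligible. In B and C it stays below a few per cent up to $|\mu|=10$~PeV.
These two scenarios would therefore survive a hundredfold improvement of
(\ref{limit}) for any $\varphi_\mu$.

The numbers in Table~\ref{tab} are parton-level values, like those with which
we have compared them. They do not include backgrounds, initial state radiation
or loop corrections. We estimate the relative effect of the $W$ width in B and
C to be of order $\Gamma_W/[\pi(\Delta-m_W)]$, that is several per cent, unless
a cut on $q$ is made. The charm jet has to be tagged, and exchanging the two
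jets with probability $\omega$ multiplies $A_T$ by $1-2\omega$. For $A_T$ the
chargino charge can be taken from a leptonic decay on the other side, while
$A_2$ needs two charm tags and a charge measurement. CP-conserving final-state
interactions cancel in $(A_T-\bar A_T)/2$, where $\bar A_T$ refers to the
conjugate process \cite{threebody}, and at tree level this combination equals
$A_T$. We have not recast LHC searches, which for scenario A include those for
a long-lived neutral wino \cite{Nagata}. Higher mass limits would raise the
required energy, but at fixed $\Delta$ and $q$ the attainable analysing power
(\ref{amax}) stays close to its value for $M\to\infty$.

\section{Conclusions}

We have determined how large T-odd asymmetries in chargino pair production can
be at tree level. For observables of one decay the supremum over the MSSM lies
between $\sqrt3\pi/16=34.0\,\%$ and $1/\sqrt8=35.4\,\%$, where the lower value
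refers to a narrow $W$ boson. For decays by $W$ exchange it equals the lower
value. We have not decided whether sfermion exchange can fill the remaining
gap, and the bounds do not cover the production of two different charginos.

The bound for $W$ exchange is approached when higgsinos and sfermions are very
heavy. The vector and axial couplings of the decay then have a relative phase
of $90^\circ$, and their ratio does not depend on $|\mu|$. The asymmetry
(\ref{main}) therefore stays large while the electron EDM decouples. In our
examples it is 21 -- 31\,\%, compared with the 5 -- 7\,\% found earlier in this
channel. If a wino with a somewhat lighter bino is discovered, a lepton
collider can probe $\varphi_{M_1}+2\varphi_\mu$ even for higgsino masses far
beyond the reach of present EDM experiments.

\begin{thebibliography}{99}
\bibitem{Hesselbach} S.~Hesselbach, \emph{Effects of CP-violating phases in
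supersymmetry}, hep-ph/0410174.
\bibitem{threebody} A.~Bartl, H.~Fraas, S.~Hesselbach, K.~Hohenwarter-Sodek,
T.~Kernreiter, G.~Moortgat-Pick, hep-ph/0608065.
\bibitem{sneutrino} A.~Bartl, H.~Fraas, O.~Kittel, W.~Majerotto, hep-ph/0406309.
\bibitem{stau} H.~K.~Dreiner, O.~Kittel, S.~Kulkarni, A.~Marold, arXiv:1011.2449.
\bibitem{ILD} O.~Kittel, G.~Moortgat-Pick, K.~Rolbiecki, P.~Schade, M.~Terwort,
arXiv:1108.3220.
\bibitem{Wboson} O.~Kittel, A.~Bartl, H.~Fraas, W.~Majerotto, hep-ph/0410054.
\bibitem{JILA} T.~S.~Roussy \emph{et al.}, Science \textbf{381}, 46 (2023).
\bibitem{Kizukuri} Y.~Kizukuri, N.~Oshimo, hep-ph/9310224.
\bibitem{Carena} M.~Carena, A.~Freitas, hep-ph/0608255.
\bibitem{GR} G.~F.~Giudice, A.~Romanino, Phys. Lett. \textbf{B634}, 307 (2006),
hep-ph/0510197.
\bibitem{Nagata} N.~Nagata, H.~Otono, S.~Shirai, JHEP \textbf{10}, 086 (2015),
arXiv:1506.08206.
\bibitem{Rolbiecki} K.~Rolbiecki, K.~Sakurai, arXiv:1506.08799.
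\bibitem{HK} H.~E.~Haber, G.~L.~Kane, Phys. Rep. \textbf{117}, 75 (1985);
J.~F.~Gunion, H.~E.~Haber, Nucl. Phys. \textbf{B272}, 1 (1986).
\bibitem{Parke} S.~Parke, Y.~Shadmi, Phys. Lett. \textbf{B387}, 199 (1996).
\bibitem{dilution} P.~Langacker, G.~Paz, L.-T.~Wang, I.~Yavin, hep-ph/0702068;
G.~Moortgat-Pick, K.~Rolbiecki, J.~Tattersall, P.~Wienemann, arXiv:0908.2631.
\bibitem{Atwood} D.~Atwood, A.~Soni, Phys. Rev. \textbf{D45}, 2405 (1992).
\bibitem{JTW} J.~D.~Jackson, S.~B.~Treiman, H.~W.~Wyld, Phys. Rev.
\textbf{106}, 517 (1957).
\bibitem{Ibe} M.~Ibe, S.~Matsumoto, R.~Sato, arXiv:1212.5989.
\end{thebibliography}

\end{document}
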